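\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\calG}{\mathcal G}
\newcommand{\calL}{\mathcal L}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\Inv}{\mathfrak I}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ran}{\operatorname{ran}}
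\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[A Balian--Low type theorem over arbitrary sets]{A Balian--Low type theorem\\ for Gabor Riesz sequences over arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the group of time-frequency shifts that preserve the closed span of a Gabor Riesz sequence in $L^2(\R^d)$, with no assumption on the index set $\La$. For a class of windows containing the Feichtinger algebra and, when $d=1$, all functions of finite uncertainty product, we prove that this group is discrete and that $\La$ is a bounded perturbation of a union of its cosets. An orthonormal system with a smooth compactly supported window shows that the perturbation cannot be omitted. For lattices we determine by how much invariance must fail: a shift of order $\nu\ge2$ modulo $\La$ turns the Gabor space by an angle of at least $\pi/\nu$, and every shift outside $\La$ has a multiple that turns it by at least $\pi/3$. Both constants are optimal. The proofs use a vector bundle over the time-frequency plane whose Chern character counts the points of $\La$.
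\end{abstract}

\subjclass[2020]{Primary: 42C15. Secondary: 42C30, 55R50, 52C23.}
\keywords{Gabor systems; Riesz sequences; Balian--Low theorem; Time-frequency shift invariance; Bounded displacement; Chern character.}
\maketitle

\section{Introduction}

A Gabor system $(g,\La)=\{\pi(\la)g:\la\in\La\}$, where $\pi(a,b)=T_aM_b$, is most useful if it is stable and its window is concentrated in both time and frequency. The Balian--Low theorems say that a basis cannot have both properties. Write $S_0(\R^d)$ for the Feichtinger algebra and $\HH^s(\R^d)$ for the space of functions that lie, together with their Fourier transforms, in the Sobolev space $H^s(\R^d)$. If $\La\subset\R^2$ is a lattice and $g$ belongs to $S_0(\R)$ or $\HH^1(\R)$, then $(g,\La)$ is not a Riesz basis for $L^2(\R)$ \cite{BHW,Dau}. For windows in $S_0$ this remains true for arbitrary sets $\La$ and in every dimension \cite{AFK,GOR}; see \cite{EV} for a recent version on nilpotent groups.

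The subspace Balian--Low theorems explain this by a lack of symmetry. Let $(g,\La)$ be a Riesz basis for its closed linear span $\calG=\calG(g,\La)$, and put
\[
 \Inv(\calG):=\{z\in\R^{2d}:\pi(z)\calG=\calG\}.
\]
For lattices of rational density in $\R^2$, the identity $\Inv(\calG)=\La$ was proved in \cite{CMP} for $g\in S_0(\R)$ and in \cite{CLPP} for $g\in\HH^1(\R)$. A multivariate version for symplectic lattices of rational density is in \cite{CMP2}, and \cite{CLPVq} gives a lower bound, with a window-dependent constant, for the distance from $\pi(z)g$ to $\calG$. Caragea, Lee, Philipp and Voigtlaender \cite[Theorem~1.1]{CLPV} proved $\Inv(\calG)=\La$ for $g\in S_0(\R)$ and every lattice $\La\subset\R^2$, using the irrational rotation algebra. They left the case $g\in\HH^1(\R)$ open.

In all these results $\La$ is a lattice. We remove this hypothesis. Our windows come from a class $\VV(\R^d)$, defined in Section~\ref{sub:windows}, with
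\[
 S_0(\R^d)+\HH^d(\R^d)\subset\VV(\R^d).
\]
We call $\La$ a \emph{bounded perturbation} of $\La'$ if there is a bijection $\la\mapsto\la'$ from $\La$ onto $\La'$ with $\sup_\la|\la-\la'|<\infty$.

\begin{thm}\label{t:main}
Let $g\in\VV(\R^d)$, and let $\La\subset\R^{2d}$ be any non-empty set such that $(g,\La)$ is a Riesz basis for $\calG=\calG(g,\La)$. Then the group $\Inv(\calG)$ is discrete, and $\La$ is a bounded perturbation of a separated union of cosets of $\Inv(\calG)$. In particular:
\begin{enumerate}
\item[(a)] If $\Inv(\calG)$ is a lattice, then $\La$ has a uniform density, which is a positive integer multiple of the density of $\Inv(\calG)$.
\item[(b)] If $\La$ is a lattice, then $\Inv(\calG)=\La$.
\end{enumerate}
\end{thm}

Part (b) contains the theorem of \cite{CLPV} and the case left open there. For $d=1$, the space $\HH^1$ cannot be replaced by any $\HH^s$ with $s<1$ \cite{BCGP}.

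In view of (b), one would expect $\Inv(\calG)$ always to be the group of periods of $\La$, so that no perturbation is needed. This is false, even for orthonormal systems with the best possible windows.

\begin{thm}\label{t:counter}
Let $\La=(6\Z+\{0,1\})\times\frac{17}{12}\Z$. There is $g\in C_c^\infty(\R)$ such that $(g,\La)$ is orthonormal and $\calG(g,\La)$ is invariant under $T_3$, although $(3,0)\notin\La-\La$. The same space has a Riesz basis $(g,\La_1)$ for which $\La_1$ has no non-zero period.
\end{thm}

We also measure the failure of invariance. Let $P$ be the orthogonal projection onto $\calG$. The largest angle between $\calG$ and $\pi(z)\calG$ is
\begin{equation}\label{e:angle}
 \vartheta(z):=\arcsin\|\pi(z)^*P\pi(z)-P\|\in[0,\tfrac\pi2].
\end{equation}
The conclusion of Theorem~\ref{t:main} holds with $\Inv(\calG)$ replaced by any group on which $\sup\sin^2\vartheta<\frac{d+1}{2d+1}$; see Theorem~\ref{t:general}. For lattices we obtain the optimal bounds. They depend neither on the window, nor on the Riesz bounds, nor on the dimension.

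\begin{thm}\label{t:angle}
Let $g\in\VV(\R^d)$, let $\La\subset\R^{2d}$ be a lattice such that $(g,\La)$ is a Riesz sequence, and let $z\notin\La$.
\begin{enumerate}
\item[(a)] If $z$ has finite order $\nu$ in $\R^{2d}/\La$, then $\vartheta(z)\ge\pi/\nu$.
\item[(b)] In all cases, $\vartheta(jz)\ge\pi/3$ for some $j\in\N$. If $z$ has infinite order, then $\sup_j\vartheta(jz)=\pi/2$.
\end{enumerate}
The constants $\pi/\nu$ and $\pi/3$ are optimal for all $d\ge1$ and $\nu\ge2$, already for orthonormal systems with Schwartz windows.
\end{thm}

Without a lattice, neither the Zak transform nor Janssen's representation is available. We argue topologically instead. From the Riesz sequence we build a vector bundle over $\R^{2d}$ with two properties. Its top Chern character form is a smoothed counting measure of $\La$, up to the divergence of a bounded field. Moreover, translation by $z$ moves its fibres by an angle barely larger than $\vartheta(z)$. Thus a symmetry of $\calG$ makes the bundle descend to a quotient of $\R^{2d}$, where Chern numbers are integers.

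Several ingredients have antecedents. A link between the Balian--Low theorem and vector bundles appears in \cite{Luef}. That a localized orthonormal basis without periodicity forces topological invariants to vanish is known for Wannier bases \cite{LT,MMP}, and our deformation to a standard basis is in the spirit of \cite{LT}. Applying an asymptotically multiplicative map to the Bott projection is a device from \cite{CH}. The passage from bounded flows to bounded bijections follows \cite{Lac,Why}.

Section~\ref{s:prelim} introduces the window class and recalls what we need about Chern forms. Section~\ref{s:local} contains the analytic estimates, and Section~\ref{s:bundle} constructs the bundle. We prove Theorem~\ref{t:main} in Section~\ref{s:main} and Theorem~\ref{t:angle} in Section~\ref{s:angle}. Section~\ref{s:examples} is devoted to Theorem~\ref{t:counter} and a related example. A combinatorial lemma is deferred to Appendix~\ref{s:app}.

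\section{Preliminaries}\label{s:prelim}

Throughout, $n=2d$. We write $B_r(w)$ for open balls in $\R^n$ and $B_r=B_r(0)$. Lattices have full rank, and $\dens(A\Z^n)=|\det A|^{-1}$. A set is \emph{separated} if the distances between its points are bounded below. All projections are orthogonal, and $[v]$ is the projection onto $\CC v$. The letter $C$ denotes constants that may change from line to line.

\subsection{Time-frequency shift invariance}

We put $T_af(x)=f(x-a)$ and $M_bf(x)=e^{2\pi ib\cdot x}f(x)$. Then $\pi(z)\pi(w)$ is a unimodular multiple of $\pi(z+w)$. Hence the projections $P_w:=\pi(w)^*P\pi(w)$ satisfy
\begin{equation}\label{e:Pw}
 \|P_{w+z}-P_w\|=\sin\vartheta(z),\qquad w,z\in\R^n.
\end{equation}
The function $\vartheta$ is even and $\Inv(\calG)$-periodic, and it vanishes exactly on $\Inv(\calG)$. It is lower semicontinuous, because $w\mapsto P_w$ is strongly continuous.

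In \cite{CLPV}, invariance means $\pi(z)\calG\subset\calG$. For a lattice $\La$ the two notions agree: these $z$ form a closed subsemigroup of the compact group $\R^n/\La$, and hence a group.

Let $\vphi(x)=2^{d/4}e^{-\pi|x|^2}$. The short-time Fourier transform $Vf(z)=\langle f,\pi(z)\vphi\rangle$ is an isometry from $L^2(\R^d)$ into $L^2(\R^n)$, and
\begin{equation}\label{e:repro}
 |V\pi(w)f|=|Vf(\cdot-w)|,\qquad |Vf|\le|Vf|*|V\vphi|;
\end{equation}
see \cite[Chapter~3 and Lemma~11.3.3]{Gro}. For a bounded function $f$ on $\R^n$, viewed as a multiplication operator, set
\[
 A_f:=V^*fV=\int f(z)\,[\pi(z)\vphi]\,dz .
\]
Then $\pi(w)A_f\pi(w)^*=A_{f(\cdot-w)}$, and $A_f$ is compact if $f$ has compact support.

\subsection{The window class}\label{sub:windows}

Let $I=[-\frac12,\frac12)^n$. For a measurable function $F$ on $\R^n$ and $R>0$, define
\[
 \|F\|_{(R)}:=\bigg(\sum_{k\in\Z^n}\Big(\int_{R(k+I)}|F|\Big)^2\bigg)^{1/2},
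 \qquad \kappa_F(R):=\|F\,\one_{\R^n\setminus RI}\|_{(R)}.
\]
We call a non-negative $F\in L^2(\R^n)$ an \emph{envelope} if $\kappa_F(R)\to0$ as $R\to\infty$, and we set
\[
 \VV(\R^d):=\{g\in L^2(\R^d):|Vg|\text{ is an envelope}\}.
\]
This is a vanishing form of a condition from the theory of BMO \cite{SS}. For the role of vanishing mean oscillation in the Balian--Low theorem, see \cite{Gau}.

The class $\VV$ is a linear space. It contains $S_0=\{g:Vg\in L^1\}$, since $\|F\|_{(R)}\le\|F\|_1$. Since $\|F\|_{(R)}\le R^{d}\|F\|_2$, it also contains every $g$ with $\int_{|z|>R}|Vg|^2=o(R^{-2d})$. This includes $\HH^d$, whose elements satisfy $|z|^dVg\in L^2$ by \cite[Proposition~11.3.1]{Gro}.

\begin{lem}\label{l:env}
Let $F$ be an envelope.
\begin{enumerate}
\item[(a)] If $\Psi\ge0$ is bounded and rapidly decreasing, then $F*\Psi$ is an envelope.
\item[(b)] The functions $F_R(z):=\min\{1,(1+|z|)/R\}\,F(z)$ satisfy $\|F_R\|_{(R)}\to0$ as $R\to\infty$.
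\item[(c)] If $B$ is a ball of radius $2R$, then $u\mapsto F_R*(\one_Bu)$ and $u\mapsto\one_B(F_R*u)$ have norm at most $C\|F_R\|_{(R)}$ on $L^2(\R^n)$, where $C$ depends only on $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Covering cubes by cubes shows that $\|F(\cdot-y)\|_{(R)}\le C\|F\|_{(R)}$ and $\|F\|_{(R)}\le C\|F\|_{(R/2)}$ for every measurable $F$, with $C=C(n)$. If $x+y\notin RI$, then $x$ or $y$ lies outside $\frac R2I$. By Minkowski's and Young's inequalities,
\[
 \kappa_{F*\Psi}(R)\le C\|\Psi\|_1\,\kappa_F(R/2)+R^d\|F\|_2\int_{\R^n\setminus\frac R2I}\Psi\ \longrightarrow\ 0 .
\]

(b) By Cauchy--Schwarz, $\int_{3rI\setminus rI}F\le3^d\kappa_F(r)$. Hence, for $R\ge1$,
\[
 \|F_R\|_{(R)}\le\kappa_F(R)+\int_{RI}F_R
 \le\kappa_F(R)+\frac CR\Big(\int_IF+\sum_{1\le3^j\le R}3^j\kappa_F(3^j)\Big)\ \longrightarrow\ 0 .
\]

(c) The functions $(F_R\one_{R(k+I)})*(\one_Bu)$, $k\in\Z^n$, are supported in sets of bounded overlap. Apply Young's inequality to each of them. The adjoint of the second operator is treated in the same way.
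\end{proof}

A family $(g_\la)_{\la\in\La}$ in $L^2(\R^d)$ is called \emph{localized} if $\La\subset\R^n$ is non-empty and separated and there is an envelope $F$ with $|Vg_\la|\le F(\cdot-\la)$ for all $\la$. Every Gabor Riesz sequence with window in $\VV$ is localized. Indeed, if $|\la-\mu|$ is small, then $\pi(\la)g$ is close to a unimodular multiple of $\pi(\mu)g$, so the lower Riesz bound forces $\La$ to be separated.

\subsection{Chern forms}

For a smooth map $Q$ from a manifold into the projections of a matrix algebra, put
\[
 \ch(Q):=\frac1{d!}\Big(\frac i{2\pi}\Big)^d\operatorname{tr}\big(Q\,(\dd Q)^{2d}\big).
\]
On $\R^n$ we write $\ch(Q)=\rho_Q\,\dd w_1\wedge\dots\wedge\dd w_n$. We use three classical facts.
\begin{enumerate}
\item[(C1)] The form $\ch(Q)$ is real and closed. It represents the degree $2d$ component $\ch_d(\xi)$ of the Chern character of the bundle $\xi=\ran Q$. The class $\ch_d$ is an isomorphism invariant of continuous complex vector bundles and commutes with pull-backs \cite[Appendix~C]{MS}.
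\item[(C2)] For every complex vector bundle $\xi$ over a torus of dimension $2d$, the integral of $\ch_d(\xi)$ is an integer \cite{AH}.
\item[(C3)] Over the sphere $S^{2d}$ there is a bundle $\xi$ for which the integral of $\ch_d(\xi)$ equals $1$ \cite[Chapter~V]{Kar}.
\end{enumerate}
By (C3), we can fix a smooth projection-valued function $\beta:\R^n\to\CC^{m_0\times m_0}$ and a constant projection $\beta_\infty$ such that
\begin{equation}\label{e:bott}
 b:=\beta-\beta_\infty\ \text{ has compact support in }B_1,\qquad\int\rho_\beta=1 .
\end{equation}
As a difference of projections, $b$ satisfies $\|b(w)\|\le1$.

Call a matrix-valued function \emph{regular} if it is smooth, and it and each of its derivatives are bounded. Let $\chi=\one_{(1/2,\infty)}$. If $X$ is regular and Hermitian and its eigenvalues stay uniformly away from $\frac12$, then $\chi(X)$ is regular, by the Riesz integral formula.

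\begin{lem}\label{l:homotopy}
Let $(t,w)\mapsto Q_t(w)$ be a regular projection-valued function on $[0,1]\times\R^n$. Then $\rho_{Q_1}-\rho_{Q_0}=\dive J$ for a smooth bounded vector field $J$. This field vanishes at every $w$ for which $Q_t(w)$ does not depend on $t$.
\end{lem}

\begin{proof}
The form $\ch(Q)$ is closed on $[0,1]\times\R^n$. Hence $\ch(Q_1)-\ch(Q_0)=\dd\int_0^1\partial_t\lrcorner\ch(Q)\,dt$. The integrand is bounded, and each of its terms contains the factor $\partial_tQ$.
\end{proof}

\section{Localized Riesz sequences: Commutator estimates}\label{s:local}

In this section and the next, $(g_\la)_{\la\in\La}$ is a localized Riesz sequence with closed span $\calG$, and $P$ and $\vartheta$ refer to this space. Let $D:\ell^2(\La)\to L^2(\R^d)$ be the synthesis operator, and put
\[
 W:=D(D^*D)^{-1/2},\qquad e_\la:=W\delta_\la .
\]
Then $W$ is an isometry with $WW^*=P$, and $(e_\la)$ is an orthonormal basis for $\calG$.

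For $f\in C_c^\infty(B_1)$ let $f_{R,w}:=f((\cdot-w)/R)$. This function acts by multiplication both on $L^2(\R^n)$ and on $\ell^2(\La)$. For operators depending on $R$ and $w$, we write $X\approx Y$ if $\sup_w\|X-Y\|\to0$ as $R\to\infty$. The following lemma is the only place where the envelope is used.

\begin{lem}\label{l:comm}
For every $f\in C_c^\infty(B_1)$ we have $A_{f_{R,w}}P\approx Wf_{R,w}W^*$.
\end{lem}

\begin{proof}
Let $\Psi(x)=\sup_{|y|\le1}|V\vphi(x+y)|$. By \eqref{e:repro} and Lemma~\ref{l:env}(a), after convolving the envelope with $\Psi$ we may assume that
\[
 |Vg_\la(z)|\le F(z-y)\qquad\text{whenever }|y-\la|\le1 .
\]
Choose $\delta\in(0,1)$ such that the balls $B_\delta(\la)$ are disjoint. Let $R\ge1$ and $B=B_{2R}(w)$. For $y\in B_\delta(\la)$ we have
\[
 |f_{R,w}(z)-f_{R,w}(\la)|\le C\min\{1,(1+|z-y|)/R\}\,\big(\one_B(z)+\one_B(y)\big).
\]
Given a finitely supported sequence $c$, let $u=\sum_\la|c_\la|\one_{B_\delta(\la)}$, so that $\|u\|_2\le C\|c\|_2$. Averaging over $y\in B_\delta(\la)$ and summing over $\la$, we obtain the pointwise bound
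\[
 |f_{R,w}VDc-VDf_{R,w}c|\le C\big(\one_B(F_R*u)+F_R*(\one_Bu)\big).
\]
By Lemma~\ref{l:env}(b) and (c), it follows that $f_{R,w}VD\approx VDf_{R,w}$.

Apply this to $\overline f$ and take adjoints to get $(VD)^*f_{R,w}\approx f_{R,w}(VD)^*$. Hence $G:=D^*D=(VD)^*VD$ satisfies $Gf_{R,w}\approx f_{R,w}G$. The same then holds for polynomials in $G$, and for $G^{-1/2}$, which is a norm limit of such polynomials. Therefore $f_{R,w}VW\approx VWf_{R,w}$. Multiply by $V^*$ on the left and by $W^*$ on the right.
\end{proof}

\begin{lem}\label{l:compact}
\begin{enumerate}
\item[(a)] The set $\{\pi(\la)^*e_\la:\la\in\La\}$ is relatively compact in $L^2(\R^d)$.
\item[(b)] For every $s<1$ there is $R>0$ such that $\La+z\subset\La+B_R$ whenever $\sin\vartheta(z)\le s$.
\item[(c)] If $\La$ is a lattice and $g_\la=\pi(\la)g$, then $e_\la=\pi(\la)e_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a real $f\in C_c^\infty(B_1)$ with $f(0)=1$, and let $\eps>0$. Choose $R$ such that the two sides in Lemma~\ref{l:comm} differ by at most $\eps$. Then $\|A_{f_{R,\la}}e_\la-e_\la\|\le\eps$ for all $\la\in\La$.

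(a) We get $\|A_{f_{R,0}}\pi(\la)^*e_\la-\pi(\la)^*e_\la\|\le\eps$. Since $A_{f_{R,0}}$ is compact and $\eps$ is arbitrary, the set is totally bounded.

(b) Take $\eps<(1-s)/2$, and let $v=\pi(z)e_\la$. Then $\|Pv\|\ge1-s$ and $\|A_{f_{R,\la+z}}v-v\|\le\eps$. If $B_R(\la+z)$ did not meet $\La$, we would have $\|PA_{f_{R,\la+z}}\|=\|A_{f_{R,\la+z}}P\|\le\eps$. This would give $\|Pv\|\le2\eps$, a contradiction.

(c) We have $W=S^{-1/2}D$, where the frame operator $S=DD^*|_\calG$ commutes with every $\pi(\la)$, $\la\in\La$.
\end{proof}

\section{Localized Riesz sequences: The associated bundle}\label{s:bundle}

The next proposition converts the Riesz sequence into a finite-dimensional object. All our obstructions are read off from it.

\begin{prop}\label{p:bundle}
For every $\eps>0$ there exist a regular function $Q$ on $\R^n$ whose values are projection matrices, a constant projection $E$, a number $L\ge1$, a real function $\psi\in C_c^\infty(B_1)$ with $\int\psi=1$, and a smooth bounded vector field $J$ such that:
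\begin{enumerate}
\item[(a)] $\|Q(w+z)-Q(w)\|\le\sin\vartheta(z)+\eps$ for all $w,z\in\R^n$;
\item[(b)] $\rho_Q=\sum_{\la\in\La}\psi(\cdot-\la)+\dive J$;
\item[(c)] $Q=E$ and $J=0$ outside $\La+B_L$;
\item[(d)] if $\La$ is a lattice and $g_\la=\pi(\la)g$, then $Q$ is $\La$-periodic and $\int_{\R^n/\La}\ch(Q)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
We assume $\eps<\frac1{10}$ and prove (a) with $8\eps$ in place of $\eps$.

\smallskip\noindent\textbf{Step 1.} On $L^2(\R^d)\otimes\CC^{m_0}$, let $\widetilde E=1\otimes\beta_\infty$ and
\[
 Y^r(w):=\widetilde E+\sum_{\la\in\La}[\pi(w)^*e_\la]\otimes b\Big(\frac{\la-w}r\Big),\qquad r>0 .
\]
This is a projection, since the vectors $\pi(w)^*e_\la$ are orthonormal and $\beta_\infty+b$ is projection-valued. Letting all operators act entrywise, we have $Y^R(w)-\widetilde E=\pi(w)^*Wb_{R,w}W^*\pi(w)$. By Lemma~\ref{l:comm}, we can fix $R\ge1$ such that
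\[
 \|Y^R(w)-\widetilde E-A_{b_{R,0}}P_w\|\le\eps\qquad\text{for all }w .
\]
The operator $A_{b_{R,0}}$ does not depend on $w$ and has norm at most $1$. Thus \eqref{e:Pw} gives
\begin{equation}\label{e:YR}
 \|Y^R(w+z)-Y^R(w)\|\le\sin\vartheta(z)+2\eps .
\end{equation}

\smallskip\noindent\textbf{Step 2.} We deform $Y^R$ into a function whose Chern form is explicit. Choose $\delta\in(0,1)$ such that the balls $B_\delta(\la)$ are disjoint and $\|\pi(y)\vphi-\vphi\|\le\frac12$ for $|y|\le\delta$. Let $v_\la$ be a unimodular multiple of $\pi(\la)^*e_\la$ with $\langle v_\la,\vphi\rangle\ge0$. Then $[\pi(w)^*e_\la]=[\pi(w-\la)^*v_\la]$.

For $|y|\le\delta$ we have $\operatorname{Re}\langle\pi(y)^*v_\la,\vphi\rangle\ge-\frac12$, and therefore
\[
 \|(1-s)\vphi+s\,\pi(y)^*v_\la\|^2\ge1-3s(1-s)\ge\tfrac14,\qquad 0\le s\le1 .
\]
So we may define
\[
 Z^s(w):=\widetilde E+\sum_{\la\in\La}\big[(1-s)\vphi+s\,\pi(w-\la)^*v_\la\big]\otimes b\Big(\frac{\la-w}\delta\Big).
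\]
At most one term of the sum is non-zero, so $Z^s(w)$ is a projection. Also, $Z^1=Y^\delta$.

Let $s$ run from $0$ to $1$, and then let $r$ run from $\delta$ to $R$. This gives a path $Y_t$, $t\in\R$, which we parametrize so that $Y_t=Z^0$ for $t\le\frac14$ and $Y_t=Y^R$ for $t\ge\frac34$. Outside $\La+B_R$ we have $Y_t=\widetilde E$.

By Lemma~\ref{l:compact}(a), the closure $\mathcal K$ of $\{v_\la\}$ is compact. Each term in the sums above is the value at $(t,w-\la,v_\la)$ of one norm-continuous, compactly supported function on $[0,1]\times\R^n\times\mathcal K$, whose values are finite rank operators. The number of non-zero terms is bounded, because $\La$ is separated. Consequently, $Y$ is uniformly continuous on $\R\times\R^n$, and the values of $Y-\widetilde E$ form a relatively compact set of compact operators.

\smallskip\noindent\textbf{Step 3.} By Step~2, there is a finite rank projection $p_0$ on $L^2(\R^d)$ with $p_0\vphi=\vphi$ such that $p=p_0\otimes1$ satisfies
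\[
 \|(Y-\widetilde E)-p(Y-\widetilde E)p\|\le\eps\qquad\text{on }\R\times\R^n .
\]
Let $X_t$ and $E$ be the compressions of $Y_t$ and $\widetilde E$ to the finite-dimensional space $\ran p$. The matrix $X_t(w)$ is a direct summand of $\widetilde E+p(Y_t(w)-\widetilde E)p$. Hence its eigenvalues lie within $\eps$ of $\{0,1\}$. The function
\[
 X_0(w)=E+[\vphi]\otimes\sum_{\la\in\La}b\Big(\frac{\la-w}\delta\Big)
\]
is regular and projection-valued. We also regard it as a function of $(t,w)$ that is constant in $t$.

Let $X':=X_0+\eta*(X-X_0)$, where $\eta$ is a mollifier on $\R^{1+n}$ supported in a ball of radius less than $\frac14$. By uniform continuity, we can arrange that $\|X'-X\|\le\eps$. Then $X'$ is regular, $X'_0=X_0$, and the eigenvalues of $X'$ lie within $2\eps$ of $\{0,1\}$. Therefore $Q_t:=\chi(X'_t)$ is regular, $Q_0=X_0$, and $\|Q_t-X_t\|\le3\eps$. Outside $\La+B_{R+1}$ we have $Q_t=E$.

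Set $Q:=Q_1$ and $L:=R+1$. Then (a) follows from \eqref{e:YR}. Since $n$ is even, the map $w\mapsto(\la-w)/\delta$ preserves orientation. Hence $\rho_{Q_0}=\sum_\la\psi(\cdot-\la)$ with $\psi(w)=\delta^{-n}\rho_\beta(-w/\delta)$. Now (b) and (c) follow from \eqref{e:bott} and Lemma~\ref{l:homotopy}.

In the situation of (d), the functions $X_0$ and $Y^R$ are $\La$-periodic, the latter by Lemma~\ref{l:compact}(c). So $Q$ is $\La$-periodic. Averaging (b) over large cubes shows that $\rho_Q$ has mean $\dens(\La)$, because $J$ is bounded. This proves (d).
\end{proof}

\section{Proof of the main theorem}\label{s:main}

We prove the following stronger form of Theorem~\ref{t:main}.

\begin{thm}\label{t:general}
Let $(g_\la)_{\la\in\La}$ be a localized Riesz sequence in $L^2(\R^d)$, and let $H\subset\R^{2d}$ be a subgroup with
\[
 \sup_{h\in H}\sin^2\vartheta(h)<\frac{d+1}{2d+1}.
\]
Then $H$ is discrete, and $\La$ is a bounded perturbation of a separated $H$-periodic set.
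\end{thm}

\begin{proof}
Since $\vartheta$ is lower semicontinuous, we may assume that $H$ is closed. Apply Proposition~\ref{p:bundle} with $\eps$ so small that
\[
 c:=\sup_H\sin\vartheta+\eps\qquad\text{satisfies}\qquad a:=\tfrac{n+1}{n+2}\,c^2<\tfrac12 .
\]

\smallskip\noindent\textbf{Step 1.} We make $Q$ periodic. For fixed $w$, the projections $Q(w+h)$, $h\in H$, have mutual distances at most $c$. Let $X$ be a convex combination of at most $n+2$ of them. One of them, say $q$, has weight at least $\frac1{n+2}$. Hence $\langle Xx,x\rangle\ge1-a$ for unit vectors $x\in\ran q$, and $\langle Xx,x\rangle\le a$ for unit vectors $x\in\ker q$. By the min-max principle,
\begin{equation}\label{e:gap}
 X\text{ has no eigenvalue in }(a,1-a).
\end{equation}

A closed subgroup of $\R^n$ either contains a line or is discrete. If $H$ contains a line, let $X(w):=Q(w')$, where $w'$ is the component of $w$ orthogonal to that line.

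If $H$ is discrete, choose a basis $h_1,\dots,h_n$ of $\R^n$ with $H=\Z h_1+\dots+\Z h_r$. Take a $\Z^r$-periodic triangulation of $\R^r$ with vertex set $\Z^r$. A smooth partition of unity subordinate to the open stars of its vertices gives a non-negative $\sigma\in C_c^\infty(\R^r)$ such that $\sum_k\sigma(\cdot+k)=1$, with at most $r+1$ non-zero terms at each point. Regard $\sigma$ as a function of the first $r$ coordinates of $w$ in our basis, and put
\[
 X(w):=\sum_{h\in H}\sigma(w+h)\,Q(w+h).
\]

In both cases, \eqref{e:gap} shows that $\chi((1-t)Q+tX)$ is a regular homotopy from $Q$ to $Q':=\chi(X)$. It equals $E$ outside $\Omega:=\La+H+B_L$. By Lemma~\ref{l:homotopy} and Proposition~\ref{p:bundle},
\begin{equation}\label{e:master}
 \rho_{Q'}=\sum_{\la\in\La}\psi(\cdot-\la)+\dive J',
\end{equation}
where $J'$ is smooth and bounded, and $J'=0$ and $Q'=E$ outside $\Omega$. By Lemma~\ref{l:compact}(b), we have $\Omega\subset\La+B_{L'}$ for some $L'$.

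\smallskip\noindent\textbf{Step 2.} Suppose that $H$ contains a line. Then $Q'$ depends on only $n-1$ variables, so $\rho_{Q'}=0$. Integrate \eqref{e:master} against $\phi(w)=\exp(-t\sqrt{1+|w|^2})$, where $0<t\le1$. We have $|\nabla\phi|\le t\phi$, and $\phi\le e^{L'}\phi(\la)$ on $B_{L'}(\la)$. Hence, with $C$ independent of $t$,
\[
 (1-Ct)\sum_\la\phi(\la)\le\sum_\la\int\psi(w-\la)\phi(w)\,dw=\int J'\cdot\nabla\phi\le Ct\sum_\la\phi(\la).
\]
The sum $\sum_\la\phi(\la)$ is positive and finite, so this is impossible for small $t$. Thus $H$ is discrete, and $Q'$ is $H$-periodic.

\smallskip\noindent\textbf{Step 3.} We discretize \eqref{e:master}. Let $\Gamma=\sum_{i=1}^n\Z h_i$ and $K=\sum_{i=1}^n[0,1)h_i$, and put
\[
 \calX:=\{x\in\Gamma:(x+\overline K)\cap\overline\Omega\ne\emptyset\}.
\]
Join two distinct points of $\calX$ by an edge if their distance is at most $L'+2\operatorname{diam}K+2$. The resulting graph is $H$-invariant. For $x\in\calX$, define
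\[
 N(x):=\#\big(\La\cap(x+K)\big),\qquad\rho(x):=\int_{x+K}\rho_{Q'} .
\]
Then $N$ is bounded and $\rho$ is $H$-periodic. Every vertex is equal or adjacent to a vertex with $N>0$.

For $x,y\in\calX$, let
\[
 \mu(x,y):=\sum_{\la\in\La\cap(x+K)}\int_{y+K}\psi(w-\la)\,dw .
\]
This vanishes unless $x$ and $y$ are equal or adjacent, and $\sum_y\mu(x,y)=N(x)$. Let $\Phi(x,y)$ be the flux of $J'$ from $x+K$ to $y+K$ if these two cells share a face, and $0$ otherwise. The field $J'$ vanishes on the closed cells that do not belong to $\calX$. So \eqref{e:master} and the divergence theorem give
\[
 N(x)=\rho(x)+\sum_{y\sim x}j(x,y),\qquad j(x,y):=\mu(x,y)-\mu(y,x)-\Phi(x,y).
\]
The function $j$ is bounded and antisymmetric.

\smallskip\noindent\textbf{Step 4.} Let $\calY\subset\calX$ be the preimage of a finite connected component of the quotient graph $\calX/H$. We claim that $\sum_{x\in\calY/H}\rho(x)\in\Z$.

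Put $U=\calY+\overline K$. A point of $\partial U$ lies in the closed cells of some $x\in\calY$ and some $y\in\Gamma\setminus\calY$. If it belonged to $\overline\Omega$, then $y$ would be a vertex adjacent to $x$, which is impossible. Hence $Q'=E$ near $\partial U$. The function that equals $Q'$ on $U$ and $E$ elsewhere is therefore smooth and $H$-periodic. Since $U/H$ is compact, we can repeat it periodically, with disjoint supports, along large multiples of $h_{r+1},\dots,h_n$. This gives a bundle over an $n$-dimensional torus for which the integral of $\ch_d$ is $\sum_{x\in\calY/H}\rho(x)$. The claim follows from (C2).

All hypotheses of Lemma~\ref{l:comb} are now verified. Let $N'$ be the function it provides, and let $m=\max N'$. Then $\La$ is a bounded perturbation of the separated $H$-periodic set
\[
 \{x+\tfrac im\,h_1:x\in\calX,\ i\in\Z,\ 0\le i<N'(x)\}.\qedhere
\]
\end{proof}

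\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Theorem~\ref{t:general} with $H=\Inv(\calG)$. If $H$ is a lattice, then a non-empty separated $H$-periodic set consists of $k$ cosets of $H$ for some $k\ge1$. So every cube of side $R\ge1$ contains $k\dens(H)R^n+O(R^{n-1})$ points of $\La$. This is (a). If $\La$ is a lattice, then $\La\subset H$, and $H$ is a lattice because it is discrete. By (a), $\dens(\La)\ge\dens(H)$, which forces $H=\La$.
\end{proof}

\begin{rem}
For $d=1$, Theorem~\ref{t:general} has a converse. Let $\La$ be separated with upper Beurling density less than $1$, and suppose it is a bounded perturbation of a separated $H$-periodic set $\La'$. By the Seip--Wallst\'en theorem \cite{SW}, the Gaussian system $(\vphi,\La')$ is a Riesz sequence. Hence $g_\la:=\pi(\la')\vphi$ is a localized Riesz sequence over $\La$ whose span is invariant under $H$. So in this range the theorem describes exactly which pairs $(\La,H)$ occur for localized families.
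\end{rem}

\section{Lattices: The optimal angle}\label{s:angle}

We first record an elementary fact. Let $q,q'$ be projections on $\CC^m$ with $\|q-q'\|\le\sin\alpha$, where $\alpha<\pi/2$. On $\ran q$ we have $qq'q\ge\cos^2\alpha$. Therefore
\[
 u(q',q):=q'(qq'q)^{-1/2}:\ran q\to\ran q'
\]
is a unitary map that depends continuously on $(q,q')$. For unit vectors $x\in\ran q$ it satisfies $\langle u(q',q)x,x\rangle=\langle(qq'q)^{1/2}x,x\rangle\ge\cos\alpha$. In other words, it moves each unit vector by at most $\alpha$ in the geodesic distance of the unit sphere.

\begin{proof}[Proof of Theorem~\ref{t:angle}]
Suppose that $z$ has finite order $\nu\ge2$. For a small $\eps$, to be specified below, let $\xi=\ran Q$ be the bundle over $\R^n/\La$ given by Proposition~\ref{p:bundle}(d).

\smallskip\noindent\textbf{Step 1.} Let $u:\xi\to\xi$ be a continuous, fibrewise unitary map that covers the translation by $z$. We claim that the bundle automorphism $u^\nu$ is not homotopic to the identity through bundle automorphisms.

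Assume the contrary. Dividing $\xi\times\R$ by the map $(x,t)\mapsto(ux,t+1)$ gives a bundle $\zeta$ over the torus
\[
 \R^{n+1}/\La',\qquad\La':=(\La\times\{0\})+\Z\,(z,1).
\]
Its pull-back to the finite cover $\R^{n+1}/(\La\times\nu\Z)$ is the quotient of $\xi\times\R$ by $(x,t)\mapsto(u^\nu x,t+\nu)$. By our assumption, this is isomorphic to the pull-back of $\xi$ from $\R^n/\La$. Every real cohomology class of a torus has a unique representative with constant coefficients. By (C1) and Proposition~\ref{p:bundle}(d), the representative of $\ch_d(\zeta)$ is therefore
\[
 \dens(\La)\,\dd w_1\wedge\dots\wedge\dd w_n .
\]

The projection $(w,t)\mapsto w$ maps $\La'$ onto the lattice $\Gamma:=\La+\Z z$. Lifting a basis of $\Gamma$, we find a linear functional $\ell$ with $(\gamma,\ell(\gamma))\in\La'$ for all $\gamma\in\Gamma$. Pull $\zeta$ back to $\R^n/\Gamma$ by $w\mapsto(w,\ell(w))$. For the resulting bundle, the integral of $\ch_d$ is $\dens(\La)/\dens(\Gamma)=1/\nu$. This contradicts (C2) and proves the claim.

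\smallskip\noindent\textbf{Step 2.} Whenever it is defined, let $u_j$ be the bundle map given on the fibre over $w$ by $u(Q(w+jz),Q(w))$. A unitary automorphism of $\xi$ that moves every unit vector by less than $\pi$ does not have the eigenvalue $-1$. It is then homotopic to the identity, by means of the principal logarithm.

Suppose that $\vartheta(z)<\pi/\nu$. By Proposition~\ref{p:bundle}(a), for small $\eps$ the map $u_1$ is defined and moves unit vectors by less than $\pi/\nu$. So $u_1^\nu$ is homotopic to the identity, contrary to Step~1. This proves (a).

Suppose next that $\vartheta(jz)<\pi/3$ for $j=1,\dots,\nu$. For small $\eps$, each of $u_1,\dots,u_\nu$ is defined and moves unit vectors by less than $\pi/3$. Thus each automorphism $u_{j+1}^{-1}u_1u_j$, $1\le j<\nu$, is homotopic to the identity. By induction, $u_1^j$ is homotopic to $u_j$ through unitary bundle maps covering the translation by $jz$. But $u_\nu$ is the identity, which again contradicts Step~1. This proves (b) when $z$ has finite order.

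\smallskip\noindent\textbf{Step 3.} If $z$ has infinite order, then the closure of $\Z z$ in $\R^n/\La$ contains a torus of positive dimension, and hence a point $z'$ of order $2$. By (a), $\vartheta(z')=\pi/2$. Since $\vartheta$ is even, $\La$-periodic and lower semicontinuous, we get $\sup_{j\in\N}\vartheta(jz)=\pi/2$.

Optimality is shown in the next example.
\end{proof}

\begin{ex}
Let $\nu\ge2$. Choose a real $v\in C_c^\infty((0,2))$ with $\sum_kv(\cdot+k)^2=1$. Then $(v,2\Z\times\Z)$ is orthonormal. So $e^{2\pi i(jx+ky)}\mapsto T_{2j}M_kv$ defines an isometry $U:L^2(\R^2/\Z^2)\to L^2(\R)$. It carries multiplication by $e^{2\pi ix}$ and $e^{2\pi iy}$ to $T_2$ and $M_1$.

Let $m$ be the smooth $1$-periodic function with $m(x)=\sqrt\nu\,v(\nu x)$ on $[0,1)$, and put
\[
 g=Um,\qquad\La=2\nu\Z\times\Z,\qquad z=(2,0).
\]
Then $g$ is a Schwartz function, and $z$ has order $\nu$ modulo $\La$. Since $\frac1\nu\sum_{j=0}^{\nu-1}m(x+j/\nu)^2=1$, we have $\|mf\|=\|f\|$ for every $f$ that is $\frac1\nu$-periodic in $x$. Hence $(g,\La)$ is orthonormal, and $\calG$ consists of the functions $U(mf)$ with $f$ of this kind. Moreover,
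\[
 PT_{\pm2}U(mf)=U(m\,a_\pm f),\qquad a_\pm(x)=\frac1\nu\sum_{j=0}^{\nu-1}m(x+j/\nu)^2e^{\pm2\pi i(x+j/\nu)} .
\]
Each value of $a_\pm$ is a convex combination of two unimodular numbers at angle $2\pi/\nu$, so $|a_\pm|\ge\cos(\pi/\nu)$. Consequently,
\[
 \|P_z-P\|=\max_\pm\|(1-P)T_{\pm2}P\|\le\sin(\pi/\nu).
\]
Thus $\vartheta(z)=\pi/\nu$. For $\nu=3$, every multiple of $z$ is congruent to $0$ or $\pm z$, so $\max_j\vartheta(jz)=\pi/3$. Tensoring with $d-1$ copies of $(v,2\Z\times\Z)$ gives the same angles in dimension $d$.
\end{ex}

\section{Additional invariance without a lattice}\label{s:examples}

In this section $d=1$. We use two building blocks. The first is a variant of the Wilson basis construction \cite{DJJ}, and the second is modelled on Rieffel's projections \cite{Rie}.

\begin{lem}\label{l:blocks}
\begin{enumerate}
\item[(a)] There are $f_1,f_2\in C_c^\infty(\R)$ such that the pairs $(M_kT_{j/2}f_1,\,M_kT_{-j/2}f_2)$, $j,k\in\Z$, form an orthonormal basis for $L^2(\R)\oplus L^2(\R)$.
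\item[(b)] Let $\ell\ne0$ and $a\ge2|\ell|$ satisfy $a-\ell\in\Z$, and let $\mathcal J$ be an open interval of length $2|\ell|$. There is an isometry $\iota:L^2(\R)\to L^2(\mathcal J+a\Z)$ that maps $C_c^\infty$ into $C_c^\infty$ and satisfies $\iota M_1=M_1\iota$ and $\iota T_\ell=T_a\iota$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose a real $f_1\in C_c^\infty((-\frac12,\frac12))$ with $\sum_jf_1(\cdot-j/2)^2=1$, and put $f_2=M_1T_{1/2}f_1$. Fix $s\in[0,\frac12)$, and let $c=f_1(s)$, $c'=f_1(s-\frac12)$ and $\omega=e^{2\pi is}$. Then $c^2+c'^2=1$.

Let $\delta_m$ and $\delta'_m$ be the unit vectors at the point $s+m/2$ in the two summands of $\ell^2(s+\frac12\Z)\oplus\ell^2(s+\frac12\Z)$. The vectors
\[
 x_m=c\,\delta_m+\omega c'\delta'_{-m},\qquad y_m=c'\delta_m-\omega c\,\delta'_{-m}
\]
form an orthonormal basis for the span of $\delta_m$ and $\delta'_{-m}$. The pair $(T_{j/2}f_1,T_{-j/2}f_2)$ restricts on $s+\frac12\Z$ to $x_j+y_{j-1}$. Restrict further to the even, or to the odd, indices $m$. As $j$ runs through $\Z$, we obtain each $x_m$ and each $y_m$ of that parity exactly once. So for every $t$, the restrictions of these pairs to $t+\Z$ form an orthonormal basis for $\ell^2(t+\Z)\oplus\ell^2(t+\Z)$. Expanding in Fourier series in $t\in[0,1)$ gives (a).

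(b) Choose a real $v\in C_c^\infty(\mathcal J)$ with $\sum_jv(\cdot-j\ell)^2=1$, and set
\[
 \iota f:=\sum_{j\in\Z}T_{ja}(v\cdot T_{-j\ell}f).
\]
The terms have disjoint supports, so $\iota$ is an isometry. Shifting the index gives $\iota T_\ell=T_a\iota$. The relation $\iota M_1=M_1\iota$ holds because $j(a-\ell)\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $\tau=\frac{17}{12}$. We construct the system over $\tau(6\Z+\{0,1\})\times\Z$, with invariance under $T_{3\tau}$. A dilation then gives the stated form.

Since $3\tau-\frac14=4$ and $2\tau+\frac16=3$, Lemma~\ref{l:blocks}(b) provides isometries $\iota_1,\iota_2$ that commute with $M_1$ and satisfy
\[
 \iota_1T_{1/4}=T_{3\tau}\iota_1,\qquad\iota_2T_{-1/6}=T_{2\tau}\iota_2 .
\]
We can arrange that their ranges satisfy
\[
 \calL_1\subset L^2\big((0,\tfrac12)+3\tau\Z\big),\qquad\calL_2\subset L^2\big((\tfrac12,\tfrac56)+2\tau\Z\big).
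\]
The four spaces $\calL_1,\calL_2,T_\tau\calL_1,T_\tau\calL_2$ have disjoint supports.

Put $g:=\iota_1f_1+\iota_2f_2\in C_c^\infty(\R)$. Then
\[
 M_kT_{6\tau j}\,g=\iota_1M_kT_{j/2}f_1+\iota_2M_kT_{-j/2}f_2 .
\]
By Lemma~\ref{l:blocks}(a), the system $(g,6\tau\Z\times\Z)$ is an orthonormal basis for $\calL_1\oplus\calL_2$. Hence $(g,\tau(6\Z+\{0,1\})\times\Z)$ is an orthonormal basis for
\[
 \calG=\calL_1\oplus T_\tau\calL_1\oplus\calL_2\oplus T_\tau\calL_2 .
\]
We have $T_{3\tau}\calL_1=\calL_1$ and $T_{2\tau}\calL_2=\calL_2$. So $T_{3\tau}$ preserves each of the first two summands and interchanges the last two. This proves the first assertion.

After the dilation, $T_3g\in\calG$. Pick $\mu\in\La$ with $\langle T_3g,\pi(\mu)g\rangle\ne0$. Replacing $\pi(\mu)g$ by $T_3g$ gives a Riesz basis for $\calG$, with index set $\La_1=(\La\setminus\{\mu\})\cup\{(3,0)\}$. The point $(3,0)$ is the only point of $\La_1$ that is alone on its vertical line. So every period of $\La_1$ fixes it and is therefore zero.
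\end{proof}

The same building blocks show that the constant in Theorem~\ref{t:general} is optimal for $d=1$.

\begin{ex}
Let $a=\frac74$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, with $\sigma_3=\operatorname{diag}(1,-1)$. On $\CC^2\otimes L^2(\R)$, consider $T'=\sigma_1\otimes T_{1/4}$ and $M'=\sigma_3\otimes M_1$. Then $M'T'=-iT'M'$, just as $M_1T_a=-iT_aM_1$.

Choose a real $v\in C_c^\infty((0,\frac12))$ with $\sum_jv(\cdot-j/4)^2=1$, and put
\[
 \iota_0(f^+,f^-):=vf^++T_{1/2}(vf^-),\qquad\iota_1:=\sum_{j\in\Z}T_{ja}\,\iota_0\,T'^{-j}.
\]
We have $M_1\iota_0=\iota_0M'$. As in Lemma~\ref{l:blocks}(b), it follows that $\iota_1$ is an isometry into $L^2((0,1)+a\Z)$ with $T_a\iota_1=\iota_1T'$ and $M_1\iota_1=\iota_1M'$. Let $\iota_2$ be given by that lemma for $\ell=-\frac14$ and $\mathcal J=(1,\frac32)$.

Choose a unit vector $x\in\CC^2$ with $[x]=\frac12\big(1+(\sigma_1+\sigma_2+\sigma_3)/\sqrt3\big)$, and let
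\[
 \calG:=\iota_1(x\otimes L^2(\R))\oplus\ran\iota_2 .
\]
By Lemma~\ref{l:blocks}(a), the functions
\[
 M_kT_{2ja}\big(\iota_1(\sigma_3^kx\otimes f_1)+\iota_2f_2\big),\qquad j,k\in\Z,
\]
form an orthonormal basis for $\calG$. They are shifts of two windows in $C_c^\infty$, so this family is localized over $\La=2a\Z\times\Z$.

For $h\in H:=a\Z\times\Z$, the space $\pi(h)\calG$ arises from $\calG$ by replacing $x$ with $x$ or with some $\sigma_ix$. Since $|\langle\sigma_ix,x\rangle|^2=\frac13$, we get $\sup_H\sin^2\vartheta=\frac23$. But $\dens(\La)=\frac12\dens(H)$, so $\La$ is not a bounded perturbation of an $H$-periodic set.
\end{ex}

\begin{rem}
We do not know whether the constant $\frac{d+1}{2d+1}$ in Theorem~\ref{t:general} is optimal for $d\ge2$, or whether it can be increased for Gabor systems with a single window.
\end{rem}

\appendix
\section{Appendix}\label{s:app}

Let $\Gamma\subset\R^n$ be a lattice, let $H\subset\Gamma$ be a subgroup, and let $\calX\subset\Gamma$ be non-empty and $H$-invariant. Join distinct points of $\calX$ whose distance is at most a fixed number. In the quotient graph $\calX/H$, two distinct orbits are adjacent if they have adjacent representatives. A \emph{flow} is an antisymmetric real function $j$ on pairs of adjacent vertices, and $\partial j(x):=\sum_{y\sim x}j(x,y)$.

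\begin{lem}\label{l:comb}
Let $N:\calX\to\N_0$ be bounded, and assume that every vertex is equal or adjacent to a vertex with $N>0$. Suppose that $N=\rho+\partial j$, where $j$ is a bounded flow, $\rho$ is $H$-periodic, and $\rho$ has an integer sum over each finite component of $\calX/H$. Then there are a bounded $H$-periodic function $N':\calX\to\N_0$ and a bijection
\[
 \{(x,i):1\le i\le N(x)\}\longrightarrow\{(x,i):1\le i\le N'(x)\}
\]
that moves the first coordinate by a bounded distance.
\end{lem}

\begin{proof}
\textbf{Step 1.} Average the translates of $N$ and $j$ over growing boxes in $H\cong\Z^r$, and pass to a pointwise convergent subsequence. This gives $\overline N=\rho+\partial\overline j$, where $\overline N\ge0$ and $\overline j$ are bounded and periodic. By antisymmetry, $\partial\overline j$ has sum zero over each finite component of $\calX/H$. Replacing $(\rho,j)$ by $(\overline N,j-\overline j)$, we may assume that $\rho\ge0$.

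\smallskip\noindent\textbf{Step 2.} We round $\rho$ to integers. Consider a finite rooted tree in $\calX/H$. List its vertices $x_1,\dots,x_m$ in depth-first order, so that each vertex together with its descendants forms an interval of the list. Put
\[
 S_i=\sum_{l\le i}\rho(x_l),\qquad N'(x_i)=\lfloor S_i\rfloor-\lfloor S_{i-1}\rfloor .
\]
Then $0\le N'\le\rho+1$, and the sum of $N'-\rho$ over any interval lies in $(-1,1)$. Let the flow $j'$ from a vertex to its parent be the sum of $N'-\rho$ over that vertex and its descendants. Then $|j'|\le1$, and $N'-\rho=\partial j'$ at all vertices other than the root. If $S_m\in\Z$, this holds at the root as well.

For a finite component of $\calX/H$, apply this to a spanning tree. An infinite component is locally finite. Exhaust it by finite connected subgraphs, choose spanning trees whose roots leave every finite set, and pass to a pointwise limit. In this way we obtain $N'=\rho+\partial j'$ on all of $\calX/H$.

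To lift $j'$ to $\calX$, choose adjacent representatives $x,y$ for each edge of the quotient, and assign its value to all pairs $(x+h,y+h)$, $h\in H$. Then $N-N'=\partial(j-j')$ on $\calX$.

For a finite set $F\subset\calX$, write $N(F)=\sum_{x\in F}N(x)$, and let $F_s$ be the set of vertices at graph distance at most $s$ from $F$. Since the flow and the degrees are bounded, there is $C_1>0$ such that
\begin{equation}\label{e:boundary}
 |N(F)-N'(F)|\le C_1\,\#(F_1\setminus F)\qquad\text{for all finite }F .
\end{equation}

\smallskip\noindent\textbf{Step 3.} Let $(N_1,N_2)$ be either $(N,N')$ or $(N',N)$. Suppose that every vertex lies within graph distance $\ell\ge1$ of a vertex with $N_1>0$. We claim that there is $s_0$ such that
\begin{equation}\label{e:hall}
 N_1(F)\le N_2(F_{s_0})\qquad\text{for all finite }F .
\end{equation}

Let $\Delta-1$ be the maximal degree, and put $a_s=\#(F_s\setminus F_\ell)$ for $s>\ell$. Every vertex of $F_s\setminus F_\ell$ is within graph distance $s$ of $F_{\ell+1}\setminus F_\ell$. Since $\calX\subset\Gamma$, this gives $a_s\le Cs^na_{\ell+1}$. This polynomial bound yields a number $s_0$, independent of $F$, such that
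\[
 a_{s+1}-a_s\le\frac{a_s}{C_1\Delta^{2\ell}}\qquad\text{for some }s\in[2\ell+1,s_0].
\]
Every vertex of $F_{s-\ell}\setminus F_\ell$ is within distance $\ell$ of a vertex with $N_1>0$, and that vertex lies in $F_s\setminus F$. Hence
\[
 a_s\le\Delta^\ell a_{s-\ell}\le\Delta^{2\ell}N_1(F_s\setminus F).
\]
Now \eqref{e:boundary}, applied to $F_s$, gives
\[
 N_2(F_s)\ge N_1(F_s)-C_1(a_{s+1}-a_s)\ge N_1(F_s)-N_1(F_s\setminus F)=N_1(F).
\]
This proves \eqref{e:hall}.

\smallskip\noindent\textbf{Step 4.} By hypothesis, \eqref{e:hall} holds for $(N,N')$. Applied to one-point sets, it shows that every vertex is within distance $s_0+1$ of a vertex with $N'>0$. So \eqref{e:hall} also holds for $(N',N)$, with another $s_0$.

Hall's marriage theorem for families of finite sets \cite{Hall} now gives injections in both directions between the two sets in the statement, each with bounded displacement. The Cantor--Schr\"oder--Bernstein construction produces a bijection that agrees at each point with the first injection or with the inverse of the second.
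\end{proof}

\end{document}
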